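\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cone}{\mathit{cone}}
\newcommand{\Def}{\mathit{Def}}

\begin{document}

\title[Graph Orders between Induced Subgraph and Minor]{Defining Arithmetical Predicates in Graph Orders between Induced Subgraph and Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{first order logic, graph order, graph minor, topological minor, induced minor, maximal definability property, automorphism}

\begin{abstract}
We study first order definability in partial orders on the set $\G$ of isomorphism types of finite graphs. Thinniyam proved that every arithmetical predicate over graphs is definable in the subgraph order, in the induced subgraph order with one constant, and in the minor order expanded by a relation comparing numbers of edges. The case of the minor order alone was left open.

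We settle this case as part of a theorem about all partial orders which contain the induced subgraph order and are contained in the minor order. In any such order, a single formula defines every finite binary relation on graphs as its parameters vary. If the order is arithmetical, it follows that its definable predicates are exactly the arithmetical predicates invariant under its automorphisms. We then prove rigidity theorems for two intervals of such orders. In particular, each of the minor, topological minor, induced minor and induced topological minor orders defines every arithmetical predicate, with no additional symbol.
\end{abstract}

\maketitle

\section{Introduction}

Many statements of graph theory compare one finite graph with another. They can be studied logically by taking the set $\G$ of all isomorphism types of finite simple graphs as the domain of a first order structure. For example, let $\leq_m$ be the minor order, and let $chrom(x,y)$ say that $y$ is the clique whose number of vertices is the chromatic number of $x$. Hadwiger's conjecture is then the sentence
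\[ \forall x\,\forall y\;[\,chrom(x,y)\supset y\leq_m x\,]. \]
One may ask whether a predicate such as $chrom$ can be eliminated in favour of $\leq_m$. The difficulty is that a formula over $(\G,\leq_m)$ has no variables for the vertices or edges of a graph.

Definability in orders on finite structures was investigated by Je\v{z}ek and McKenzie (see \cite{JM}). Their methods were extended to the induced subgraph order $\leq_i$ by Wires \cite{Wires} and to directed graphs by Kunos \cite{KunosII,KunosSub}. Ramanujam and Thinniyam \cite{RT} defined arithmetic in the subgraph order $\leq_s$ and in the minor order. A recursive order can define only arithmetical predicates, and it is said to have the \emph{maximal definability property} (m.d.p.) if it defines all of them \cite{KS}. Up to the evident symmetries, this property is known for the subword order \cite{KSY} and for Young's lattice \cite{WiresYoung}.

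The closest earlier result is the main theorem of Thinniyam \cite{Thin}. It gives the m.d.p.\ for $(\G,\leq_s)$, for $(\G,\leq_i,P_3)$, building on \cite{Wires}, and for $(\G,\leq_m,sameSize)$. Here $P_3$ is the path on three vertices, and $sameSize$ says that two graphs have equally many edges. Whether $sameSize$ can be dropped is asked in \cite[Section 5]{Thin}, and we know of no answer in the literature. The obstacle identified there is that the proof labels vertices by the members of an infinite antichain, while the minor order has no infinite antichain \cite{RS}.

Each of these works relies on the covering relation of a particular order. We treat at once every \emph{intermediate} order, that is, every partial order $\preceq$ on $\G$ with
\[ x\leq_i y\ \Longrightarrow\ x\preceq y\ \Longrightarrow\ x\leq_m y. \]
Our main result (Theorem \ref{thm:main}) says that in any arithmetical intermediate order, \emph{a predicate is definable if and only if it is arithmetical and invariant under automorphisms}. If the order contains $\leq_s$, it has the m.d.p. If it is contained in the induced minor order, it has the m.d.p.\ once $P_3$ is named. Thus $(\G,\leq_m)$ has the m.d.p., which answers the question of \cite{Thin}. So do the topological minor, induced minor and induced topological minor orders, all without constants.

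Section \ref{sec:criterion} reduces the characterization to the problem of defining all finite binary relations by one formula with parameters. This general plan comes from the study of degree structures \cite{SW,NSS}; a related route to the m.d.p.\ is taken in \cite{KS}. Section \ref{sec:coding}, the main technical part, solves that problem for every intermediate order, using only finite antichains. Section \ref{sec:orders} deals with automorphisms. The only result of \cite{Thin} that we assume is that the subgraph order has no nontrivial automorphism.

\section{Preliminaries}

\subsection{Graphs and Graph Orders}

The set $\G$ includes the empty graph $\emptyset_g$. Connected graphs are nonempty. We write $|x|$ and $\|x\|$ for the numbers of vertices and edges of $x$, and $N_n,K_n,P_n,C_n$ for the edgeless graph, clique, path and cycle on $n$ vertices. The \emph{stars} are the graphs $K_{1,n}$ with $n\geq 0$. A \emph{leaf} is a vertex of degree one. Disjoint union is written $x+y$. The union of $n$ copies of $x$ is $nx$, and that of the members of a finite set $A$ is $\sum A$. The graph $\cone(x)$ is $x$ with a new vertex adjacent to all others.

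\begin{defi}[Graph Orders]
Consider the operations (O1) deleting an edge, (O2) deleting a vertex, (O3) contracting an edge, and (O4) contracting an edge which has an end of degree two. In each order below, $x$ lies below $y$ if it can be obtained from $y$ by the listed operations.
\[
\begin{array}{lll@{\qquad}lll}
\leq_i & \text{induced subgraph} & \text{O2} & \leq_s & \text{subgraph} & \text{O1, O2}\\
\leq_{it} & \text{induced topological minor} & \text{O2, O4} & \leq_{tm} & \text{topological minor} & \text{O1, O2, O4}\\
\leq_{im} & \text{induced minor} & \text{O2, O3} & \leq_m & \text{minor} & \text{O1, O2, O3}
\end{array}
\]
A partial order $\preceq$ on $\G$ is \emph{intermediate} if ${\leq_i}\subseteq{\preceq}\subseteq{\leq_m}$.
\end{defi}

Recall that $x\leq_m y$ if and only if there is a \emph{model} of $x$ in $y$. A model assigns disjoint connected \emph{branch sets} in $y$ to the vertices of $x$, so that adjacent vertices receive adjacent sets. For $x\leq_{im}y$ one also requires that nonadjacent vertices receive nonadjacent sets. We use the following elementary facts; see \cite{Diestel} for terminology.

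\begin{obs}\leavevmode
\begin{itemize}
\item[(M1)] A connected proper minor of a connected graph has fewer edges.
\item[(M2)] Let $x$ have minimum degree at least two, and let $y'$ arise from $y$ by attaching new leaves. If $x\leq_m y'$ then $x\leq_m y$.
\item[(M3)] For every model of a $2$-connected graph $x$ in $y$, there is a block of $y$ whose intersections with the branch sets form a model of $x$.
\item[(M4)] The \emph{excess} $\epsilon(x)=\sum_v\max(\deg v-2,0)$ does not increase under O1, O2 or O3.
\item[(M5)] A connected graph with at least two vertices has a vertex whose deletion leaves it connected.
\end{itemize}
\end{obs}

\subsection{Arithmetical Predicates and Definability}

Fix a computable enumeration $g_0,g_1,\dots$ of $\G$ without repetitions, such as the one given by the total order $\leq_t$ of \cite{Thin}. The following notions do not depend on this choice. Definability is first order, and is without parameters unless parameters are mentioned.

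\begin{defi}[Maximal Definability Property]
A predicate $R\subseteq\G^k$ is \emph{arithmetical} if $\{\bar n : R(g_{n_1},\dots,g_{n_k})\}$ is definable in $(\mathbb N,+,\times)$. A structure $\mathcal A$ with domain $\G$ has the m.d.p.\ if the set $\Def(\mathcal A)$ of its definable predicates is the set of all arithmetical predicates.
\end{defi}

Recursive predicates, and in particular the six orders above, are arithmetical. A structure is \emph{rigid} if its only automorphism is the identity.

\begin{thm}[Thinniyam {\cite[Section 4]{Thin}}]\label{thm:sub}
The structure $(\G,\leq_s)$ has the m.d.p. In particular every graph is definable in it, and so it is rigid.
\end{thm}

\section{Definability of Arithmetical Predicates from Codes for Finite Relations}
\label{sec:criterion}

In this section and the next, $\preceq$ is an arbitrary intermediate order. The words ``least'' and ``minimal'' refer to $\preceq$.

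\begin{defi}[Coded Family]
A family $\mathscr X$ of finite sets of graphs is \emph{coded} if there is one formula $code(x,y,\bar p)$ over $\preceq$ with the following property. For every $X\in\mathscr X$ and every $R\subseteq X^2$, there are parameters $\bar p$ such that
\[ R=\{(x,y)\in\G^2 : code(x,y,\bar p)\}. \]
A class of graphs is \emph{coded} if the family of its finite subsets is coded.
\end{defi}

Subsets of $X$ are covered by this definition, as subsets of the diagonal.

\begin{thm}\label{thm:criterion}
Suppose that $\G$ is coded. Then $(\mathbb N,+,\times)$ is interpretable in $(\G,\preceq)$. If moreover $\preceq$ is arithmetical and $\bar c$ is a finite, possibly empty, tuple of graphs, then a predicate is definable in $(\G,\preceq,\bar c)$ if and only if it is arithmetical and invariant under all automorphisms of $(\G,\preceq,\bar c)$.
\end{thm}

\begin{proof}
\underline{Step 1: arithmetic.} A set of graphs is finite if and only if it has an upper bound. So the relations defined by $code(x,y,\bar p)\wedge x\preceq q\wedge y\preceq q$, as $\bar p$ and $q$ vary, are exactly the finite binary relations on $\G$. We may therefore quantify over finite sets and finite binary relations.

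Represent a number by any set of that size. Equality is the existence of a bijection, and addition is given by disjoint union of sets. The size of $Z$ is the product of the sizes of $X$ and $Y$ if and only if there are maps $Z\to X$ and $Z\to Y$ which together give a bijection $Z\to X\times Y$. This interprets arithmetic. We may also quantify over maps $e$ from a finite set of graphs to $\mathbb N$: represent $e$ by its domain and a finite relation in which $x$ has exactly $e(x)$ successors.

\underline{Step 2: the defining formula.} Definable predicates are clearly arithmetical and invariant. Conversely, let $R\subseteq\G^k$ be arithmetical and invariant.

The \emph{height} of $x$ is the largest $h$ for which there is a chain $x_0\prec\dots\prec x_h=x$. It is finite and at least $|x|$. So the set $\G_h$ of graphs of height at most $h$ is finite and downward closed. By Step 1, the relation $x\in\G_h$ between a graph and a number is definable. Let $iso(e,h)$ say that
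\begin{itemize}
\item $e$ is a bijection from $\G_h$ onto $\{n : g_n\in\G_h\}$,
\item $y\preceq z\iff g_{e(y)}\preceq g_{e(z)}$ for all $y,z\in\G_h$, and
\item $e$ sends each constant in $\bar c$ to its index in the enumeration.
\end{itemize}
Put
\[ \psi_R(\bar x):=\forall h\;\big[\,\bar x,\bar c\in\G_h\ \supset\ \exists e\;\big(iso(e,h)\wedge R(g_{e(x_1)},\dots,g_{e(x_k)})\big)\big]. \]
The enumeration occurs here only in arithmetical conditions on numbers. Hence $\psi_R$ can be written as a first order formula over $(\G,\preceq,\bar c)$.

If $R(\bar x)$ holds, the map sending each graph to its own index witnesses $\psi_R(\bar x)$. Suppose $\psi_R(\bar x)$ holds. Then for every large $h$, the set $\Sigma_h$ of automorphisms of $(\G_h,\preceq,\bar c)$ which send $\bar x$ into $R$ is nonempty, since it contains $y\mapsto g_{e(y)}$. These sets are finite. Automorphisms of $\G_h$ preserve height, so restriction maps $\Sigma_{h+1}$ into $\Sigma_h$. By K\"onig's lemma, some automorphism of $(\G,\preceq,\bar c)$ sends $\bar x$ into $R$. Since $R$ is invariant, $R(\bar x)$ holds.
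\end{proof}

\section{Coding Finite Relations in Intermediate Orders}
\label{sec:coding}

We show that $\G$ is coded in every intermediate order. We first code certain sets of connected graphs with a common number of edges. We then pass in turn to all connected graphs, to certain graphs with two components, and to all graphs.

Throughout this section, ``definable from'' some parameters and sets means definable by a formula in $\preceq$, the parameters and unary symbols for the sets. \emph{The formula never depends on the particular graphs, sets or numbers under discussion.} Each enlargement of the coded class uses the next lemma.

\begin{lem}[Transfer]\label{lem:transfer}
Let $\mathscr X$ be a coded family, let $\mathcal Y\subseteq\G$, and let $\Delta$ be a finite set of formulae $\delta(y;Z_1,\dots,Z_l,\bar p)$ with additional unary symbols $Z_i$. Suppose that for each finite $Y\subseteq\mathcal Y$ there are parameters $\bar p$ and a set $X\in\mathscr X$ with $|X|\geq|Y|$ such that each $y\in Y$ is the unique solution of some $\delta\in\Delta$ for some subsets $Z_1(y),\dots,Z_l(y)$ of $X$. Then $\mathcal Y$ is coded.
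\end{lem}

\begin{proof}
Choose an injection $\iota:Y\to X$. Take codes for the $l$ relations $\{(\iota(y),z): y\in Y,\ z\in Z_i(y)\}$ on $X$. For each $\delta\in\Delta$, take a code for the set of those $\iota(y)$ for which $\delta$ is the formula used. The map $\iota$ is definable from these codes and $\bar p$. Any $R\subseteq Y^2$ is then definable from a further code, for $\iota(R)\subseteq X^2$.
\end{proof}

\subsection{Ladders}

We will bring connected graphs to a common number of edges by attaching leaves. Here we determine how much information this loses.

Let $a$ be connected. If $|a|\geq3$, its \emph{inner} vertices are those of degree at least two. In $K_1$ and $K_2$ we declare one vertex to be inner. The other vertices are \emph{outer}; each is a leaf adjacent to an inner vertex. The stars are exactly the connected graphs with one inner vertex.

Fix an inner vertex of $a$ with the largest number of outer neighbours, and call it the \emph{hub}. Let $a^{(j)}$ be $a$ with $j$ new leaves at the hub. Let $L(a)$ be the set of all minors of the graphs $a^{(j)}$, $j\geq0$. Let $\pi(a)$ be the triple consisting of the number of inner vertices, the number of edges between inner vertices, and the number of outer vertices not adjacent to the hub. Triples are compared lexicographically. Note that $\pi(a^{(j)})=\pi(a)$.

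\begin{defi}[Ladder]
The \emph{ladder} of $a$ is the set of connected $d\in L(a)$ with $\pi(d)=\pi(a)$. A connected graph $d$ is \emph{near} $a$ if $d\in L(a)$ and $\epsilon(d)\leq\epsilon(a)+1$.
\end{defi}

\begin{lem}\label{lem:ladder}
Let $a$ be connected.
\begin{enumerate}
\item Every connected $d\in L(a)$ satisfies $\pi(d)\leq\pi(a)$.
\item Every member of the ladder arises from $a$ by adding or deleting leaves at the hub. So the ladder is a chain $a_0<_i a_1<_i\cdots$, and if $a=a_r$ then $a^{(j)}=a_{r+j}$.
\item A member of $L(a)$ with a component on the ladder has the form $a_j+N_k$.
\item If $d\in L(a)$ is connected and $a_j\leq_m d$, then $d=a_{j'}$ for some $j'\geq j$.
\item Only finitely many graphs are near $a$. If $j\geq r+4$, then $a_j$ is not near $a$.
\end{enumerate}
\end{lem}

\begin{proof}
If $a$ is a star, each nonempty member of $L(a)$ is a star together with isolated vertices, and (1)--(3) are clear. Suppose $a$ is not a star, and let $d\in L(a)$ be connected. If $d$ is a star then $\pi(d)<\pi(a)$. Otherwise, consider any model of $d$ in some $a^{(j)}$.

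A branch set containing no inner vertex of $a$ is a single leaf, so it cannot belong to an inner vertex of $d$. Hence $\pi_1(d)\leq\pi_1(a)$. Suppose equality holds. Then the branch set of each inner vertex $u$ of $d$ contains exactly one inner vertex $\sigma(u)$ of $a$, the map $\sigma$ is a bijection, and all other branch sets are single leaves. The map $\sigma$ sends edges to edges, so $\pi_2(d)\leq\pi_2(a)$.

Suppose equality holds again. Then $\sigma$ is an isomorphism between the graphs induced on the inner vertices. The outer neighbours of $u$ are represented by distinct outer neighbours of $\sigma(u)$ in $a^{(j)}$. Let $u_0$ be the vertex which $\sigma$ sends to the hub of $a$, and let $s$ be the number of outer vertices of $d$ not adjacent to $u_0$. Then $\pi_3(d)\leq s\leq\pi_3(a)$, the first inequality holding by the choice of the hub of $d$. This proves (1). If $\pi(d)=\pi(a)$, then every inner $u\neq u_0$ has as many outer neighbours as $\sigma(u)$, which proves (2). In that case the model uses all inner vertices of $a$, and the remaining vertices of $a^{(j)}$ are independent. This proves (3).

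For (4), apply (1) to $a_j\in L(d)$ and to $d\in L(a)$ to get $\pi(d)=\pi(a)$. For (5), a graph near $a$ has at most $|a|$ inner vertices and maximum degree at most $\epsilon(a)+3$. Adding four leaves at one vertex raises the excess by at least two.
\end{proof}

\subsection{Connected Graphs with a Common Number of Edges}

Disjoint unions of connected graphs serve as containers already in \cite{Wires,Thin}. With a second parameter, their contents can be read in any intermediate order.

\begin{lem}\label{lem:sums}
Let $A$ be a set of connected graphs with $M$ edges each, and let $n\geq1$. There are graphs $p,q$ such that:
\begin{enumerate}
\item the minimal elements of $\{z: z\preceq p\wedge z\not\preceq q\}$ are exactly the graphs $nw$ with $w\in A$;
\item for each $B\subseteq A$, the graph $n\sum B$ is the least $z\preceq p$ such that $nw\preceq z$ for all $w\in B$.
\end{enumerate}
\end{lem}

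\begin{proof}
Let $A'$ be the set of connected graphs with fewer than $M$ edges. Put $p=n\sum A$ and $q=(n-1)\sum A+|p|\sum A'$. By (M1), every minor of $p$ has all its components in $A\cup A'$. If a graph $z$ has all its components in $A\cup A'$ and $w\in A$, then (M1) also gives
\[ nw\leq_m z\iff z\text{ has at least $n$ components equal to }w\iff nw\leq_i z. \]
This proves (2). Now let $z\preceq p$. If $nw\leq_i z$ for some $w\in A$, then $z\not\leq_m q$. Otherwise $z\leq_i q$. The graphs $nw$ are pairwise incomparable, so (1) follows.
\end{proof}

Taking $n=1$, we see that $A$, and the operation $x+y$ on distinct members of $A$, are definable from parameters. For $w,w'\in A$ we have $w\preceq nw'$ if and only if $w=w'$. So for general $n$, the graph $n\sum B$ is definable from $p$, $q$ and the set $B$.

\begin{lem}\label{lem:base}
Let $\mathscr A$ be the family of sets $A$ such that, for some $M\geq12|A|$, every member of $A$ is connected, has a leaf and has $M$ edges. Then $\mathscr A$ is coded.
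\end{lem}

\begin{proof}
Let $A\in\mathscr A$ be nonempty and let $R\subseteq A^2$. There are $\lfloor M/2\rfloor-2\geq3|A|$ graphs with $M$ edges which consist of two cycles sharing one vertex. Choose distinct such graphs $t_w,t'_w,t''_w$ for $w\in A$, and let $T$ be the set of all those chosen. It is disjoint from $A$. By (M2) and (M1),
\begin{equation}\label{eq:leafless}
\text{if } t\in T,\ x\in A\cup T\text{ and } t\leq_m x^{(1)},\text{ then } t=x.
\end{equation}

For distinct $x,y\in A\cup T$, let $J(x,y)$ be $x+y$ with a new vertex adjacent to the two hubs. We claim that for $x',y'\in A\cup T$, up to exchanging $x'$ and $y'$,
\begin{equation}\label{eq:join}
x'+y'\leq_m J(x,y)\quad\text{implies}\quad x'\leq_m x^{(1)}\text{ and } y'\leq_m y^{(1)}.
\end{equation}
Indeed, the model of one component avoids the new vertex. By symmetry, assume that the model of $x'$ lies in $x$. By (M1), $x'=x$, so this model uses every vertex of $x$. The model of $y'$ then lies in the remaining graph, which is $y^{(1)}$.

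Let $\Pi$ be a set of two-element subsets of $A\cup T$. For distinct $x',y'\in A\cup T$, write $x'\sim_\Pi y'$ if $x'+y'\preceq J(x,y)$ for some $\{x,y\}\in\Pi$. All the graphs $J(x,y)$ are connected and have $2M+2$ edges. So $\sim_\Pi$ is definable from parameters, by Lemma \ref{lem:sums}. It holds of every pair in $\Pi$, because $x+y\leq_i J(x,y)$. By \eqref{eq:leafless} and \eqref{eq:join}, it holds of no other pair of members of $T$.

Take $\Pi_0=\{\{w,t_w\}:w\in A\}$, and for $x\in A$ put $S(x)=\{t_w : x\sim_{\Pi_0}t_w\}$. Then $t_x\in S(x)$. By \eqref{eq:leafless} and \eqref{eq:join}, $t_w\in S(x)$ implies $x\leq_m w^{(1)}$. So if $S(x)=S(w)$, then $x\in L(w)$ and $w\in L(x)$. By Lemma \ref{lem:ladder}, $x$ is then on the ladder of $w$, and $x=w$ because both have $M$ edges. Thus $S$ is injective.

Let $\Pi_1$ consist of the pairs $\{t'_x,t\}$ and $\{t''_x,t\}$ for $x\in A$ and $t\in S(x)$, together with the pairs $\{t'_x,t''_y\}$ for $(x,y)\in R$. The sets $A$, $\{t_w\}_w$, $\{t'_w\}_w$ and $\{t''_w\}_w$ are definable from parameters. Now $t'_x$ is the unique member of $\{t'_w\}_w$ whose set of $\sim_{\Pi_1}$-neighbours in $\{t_w\}_w$ is $S(x)$, and likewise for $t''_x$. So the maps $x\mapsto t'_x$ and $x\mapsto t''_x$ are definable from parameters. Finally, $R(x,y)$ holds if and only if $x,y\in A$ and $t'_x\sim_{\Pi_1}t''_y$.
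\end{proof}

\subsection{All Connected Graphs}

Comparisons with larger graphs will locate a connected graph only up to isolated vertices and a few steps of its ladder. The next lemma removes this error. It allows an extra component $c$, which is needed in Section \ref{sub:anchor}. For a set $E$ of graphs, write $c+E=\{c+z:z\in E\}$.

\begin{lem}[Isolation]\label{lem:isolate}
Let $a=a_r$ be connected, with ladder $a_0,a_1,\dots$. Let $c$ be either $\emptyset_g$ or a connected graph outside $L(a)$. Suppose that a number $\kappa$ and sets $E,Q\subseteq\G$ satisfy the following.
\begin{itemize}
\item[(I1)] We have $a\in E$. Every member of $E$ has the form $a_j+N_k$ with $k\leq\kappa$. If $a_j+N_k\in E$, then $a_0,\dots,a_j\in E$.
\item[(I2)] Every member of $Q$ has more than $\kappa$ components, all of them near $a$. If $r>0$, then $a_{r-1}+N_k\in Q$ for some $k$.
\end{itemize}
Then one of five fixed formulae defines $c+a$ from the sets $c+E$ and $c+Q$.
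\end{lem}

\begin{proof}
For $w\in Q$, let $j(w)$ be the largest $j$ such that $a_j$ is a component of $w$, or $-1$ if there is none. By Lemma \ref{lem:ladder}(5), $j(w)\leq r+3$.

Let $z=a_j+N_k\in E$. If $j\leq j(w)$, then $z\leq_i w$: use the component $a_{j(w)}$ and one vertex from each of $k$ other components. So $c+z\preceq c+w$. If $j>j(w)$, then $z\not\leq_m w$ by Lemma \ref{lem:ladder}(4). Every model of $c$ in $c+w$ occupies exactly the summand $c$, since the components of $w$ lie in $L(a)$. So in this case $c+z\not\preceq c+w$.

It follows that $\{y\in c+E : y\not\preceq c+w\}$ is either empty or has least element $c+a_{j(w)+1}$. Let $\Gamma$ consist of these least elements, for $w\in Q$, and of the least element $c+a_0$ of $c+E$. The set $\Gamma$ is definable from $c+E$ and $c+Q$. It is contained in the chain $\{c+a_j:j\leq r+4\}$. It contains $c+a$: if $r>0$, take $w=a_{r-1}+N_k$. Hence $c+a$ is the $i$-th greatest element of $\Gamma$ for some $i\leq5$.
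\end{proof}

\begin{lem}\label{lem:connected}
The class of connected graphs is coded.
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:transfer} with $\mathscr X=\mathscr A$. Let $Y$ be a finite set of connected graphs. Put $p_0=\sum Y$ and $\kappa=|p_0|$. For each $a\in Y$, consider the graphs which have at most $\kappa$ components, all near $a$. There are finitely many, by Lemma \ref{lem:ladder}(5). Let $p_1$ be the disjoint union of all these graphs, and choose $n>|p_0|+|p_1|$.

Let $M$ be large. For a connected minor $d$ of $p_0$, put $d^*=d^{(M-\|d\|)}$. For $a\in Y$, let $a^\dagger$ be $a$ with a pendant path of $M-\|a\|$ edges attached. Then $\epsilon(a^\dagger)\leq\epsilon(a)+1$. Let $X$ consist of all the graphs $d^*$ and $a^\dagger$, and of $|Y|$ further trees with $M$ edges. The size of $X$ is bounded independently of $M$, so $X\in\mathscr A$ for large $M$.

Fix $a=a_r\in Y$. Let $B$ be the set of all $d^*$ such that $d$ is a connected minor of $p_0$ with $\pi(d)<\pi(a)$. Define
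\begin{align*}
E(z)&:= z\preceq p_0\ \wedge\ z\preceq a^*\ \wedge\ z\not\preceq n\textstyle\sum B,\\
Q(z)&:= z\preceq na^*\ \wedge\ z\preceq na^\dagger\ \wedge\ z\not\preceq p_1.
\end{align*}
By Lemma \ref{lem:sums} applied to $X$, these sets are definable from the subsets $\{a^*\}$, $\{a^\dagger\}$, $B$ of $X$ and from parameters which do not depend on $a$.

Suppose $z\preceq p_0$ and $z\preceq a^*$. Then $z\in L(a)$ and $|z|\leq\kappa$. If no component of $z$ is on the ladder of $a$, then every component $d$ has $\pi(d)<\pi(a)$, and so $z\leq_i n\sum B$. Otherwise $z=a_j+N_k$ by Lemma \ref{lem:ladder}(3), and $z\not\leq_m n\sum B$ by Lemma \ref{lem:ladder}(1). So $E$ consists exactly of the graphs $a_j+N_k$ which lie below both $p_0$ and $a^*$. This gives (I1).

Every component of a member of $Q$ is a minor of both $a^*$ and $a^\dagger$, so it is near $a$ by (M4). There are more than $\kappa$ components, by the choice of $p_1$. If $r>0$, then $a_{r-1}+N_{n-1}$ is an induced subgraph of $na$ with more than $|p_1|$ vertices, so it belongs to $Q$. This gives (I2).

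Lemma \ref{lem:isolate}, with $c=\emptyset_g$, now supplies the formulae required by Lemma \ref{lem:transfer}.
\end{proof}

\subsection{Graphs with Two Components}\label{sub:anchor}

\begin{defi}[Anchor]
Let $c$ and $a$ be connected. We call $c$ an \emph{anchor} for $a$ if every block of $c$ is $2$-connected (so has at least three vertices) and no block of $c$ is a minor of $a$. Let $\mathcal H$ consist of all connected graphs and all graphs $c+a$ where $c$ is an anchor for $a$.
\end{defi}

For connected $c$ and $m\geq|c|$, let $W(c,m)$ be the set of graphs $c+z$ such that no component of $z$ has more than $m$ vertices or has $c$ as a proper minor.

\begin{obs}\label{obs:W}
There is a finite set $F$ of connected graphs such that
\[ w\in W(c,m)\iff c\preceq w\ \wedge\ \forall d\in F\ \ d\not\preceq w. \]
Indeed, let $F$ consist of the connected graphs with $m+1$ vertices, and of those with at most $m$ vertices which have $c$ as a proper minor. No member of $F$ is a minor of a member of $W(c,m)$, which gives one direction. Conversely, assume the right side. By (M5), every component of $w$ has at most $m$ vertices. Hence none has $c$ as a proper minor. Some component has $c$ as a minor, and so equals $c$.
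\end{obs}

\begin{lem}\label{lem:anchor}
The class $\mathcal H$ is coded.
\end{lem}

\begin{proof}
Let $c$ be an anchor for $a=a_r$. By Lemmas \ref{lem:transfer} and \ref{lem:connected}, it suffices to define $c+a$ from finite sets of connected graphs by one of finitely many fixed formulae. By (M2), no block of $c$ lies in $L(a)$. In particular $c\notin L(a)$.

Let $D$ be the set of connected minors of $a^{(1)}$; all of them are near $a$. Consider a graph $y$ whose components lie in $D$. Form $y^+$ by replacing each component $d$ with $d^{(1)}$. Form the connected graph $H(y)$ from $c+y^+$ by joining each of the new leaves to one fixed vertex of $c$. Then $c+y\leq_i H(y)$. We claim that
\begin{equation}\label{eq:anchor}
c+z\leq_m H(y)\quad\text{implies}\quad z\leq_m y^+.
\end{equation}
Each block of $H(y)$ lies in $c$, lies in $y^+$, or is a single edge. By (M2), no block of $c$ is a minor of $y^+$. So by (M3), in a model of $c+z$ the branch set of every vertex of $c$ meets the copy of $c$ in $H(y)$. These $|c|$ disjoint branch sets must cover that copy, and \eqref{eq:anchor} follows.

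Put $\kappa=|a|+1$ and
\[ U(y)=\{z : c+z\in W(c,|c|+\kappa)\ \wedge\ c+z\preceq H(y)\}. \]
The set $U(y)$ contains $y$ and is closed under induced subgraphs. By \eqref{eq:anchor}, it consists of minors of $y^+$. By Observation \ref{obs:W}, the set $c+U(y)$ is definable from three finite sets of connected graphs. Now put
\[ y_0=\kappa\sum\{d\in D:\pi(d)<\pi(a)\},\qquad y_1=\kappa\sum D,\qquad n=|y_1^+|+1, \]
\[ E=U(a)\setminus U(y_0),\qquad Q=U(na)\setminus U(y_1). \]

Let $z\in U(a)$, so that $z\leq_m a^{(1)}$ and $|z|\leq\kappa$. If no component of $z$ is on the ladder of $a$, then $z\leq_i y_0$, and so $z\in U(y_0)$. Otherwise Lemma \ref{lem:ladder} gives $z=a_j+N_k$ and $z\not\leq_m y_0^+$. So $E$ consists exactly of the graphs $a_j+N_k$ in $U(a)$, and (I1) holds.

The components of a member of $Q$ lie in $D$. There are more than $\kappa$ of them, since otherwise it would be an induced subgraph of $y_1$. If $r>0$, then $a_{r-1}+N_{n-1}$ is an induced subgraph of $na$ and has too many vertices to lie in $U(y_1)$. So (I2) holds, and Lemma \ref{lem:isolate} defines $c+a$.
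\end{proof}

\subsection{All Graphs}

For finite $Z_1,Z_2,Z_3\subseteq\mathcal H$, let $V(Z_1,Z_2,Z_3)$ be the set of graphs $z$ satisfying
\[ (\forall h\in Z_1\ \ z\preceq h)\ \wedge\ \exists w\,\big[z\preceq w\ \wedge\ (\forall h\in Z_2\ \ h\preceq w)\ \wedge\ (\forall h\in Z_3\ \ h\not\preceq w)\big]. \]
We call such a set a \emph{test}.

\begin{lem}\label{lem:tests}
Let $x,x'$ be distinct graphs with $x'\neq x+N_1$ and $x\neq x'+N_1$. Then some test contains exactly one of them.
\end{lem}

\begin{proof}
Suppose first that they differ only in isolated vertices, say $x'=x+N_k$ with $k\geq2$. Then $V(\{\cone(x)\},\emptyset,\emptyset)$ contains $x$ but not $x'$.

Otherwise, some connected $a\neq K_1$ occurs as a component a different number of times in $x$ and in $x'$. Choose such an $a$ with as many edges as possible, and assume it occurs more often in $x'$. Let $I$ be the set of connected graphs other than $a$ with at most $\|a\|$ edges. It is finite and contains $K_1$. By (M1), it is closed under connected minors. Write $x=u+y$, where $y$ collects the components which lie in $I$. By the choice of $a$, we have $u+a\leq_i x'$.

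If $u=\emptyset_g$, then $a\not\leq_m x$, and $V(\emptyset,\emptyset,\{a\})$ contains $x$ but not $x'$. So assume $u\neq\emptyset_g$, and put $c=\cone(u)$. Then $c\notin I$. The blocks of $c$ are the graphs $\cone(d)$ for the components $d$ of $u$. They are $2$-connected, because $d\neq K_1$.

Let $O$ be the set of connected graphs outside $I$ all of whose connected proper induced subgraphs lie in $I$. By (M5), $O$ is finite. We claim that $c$ is an anchor for each $o\in O$. Suppose that some block $\cone(d)$ had a model in $o$. The branch sets of the vertices of $d$ would induce a connected proper induced subgraph of $o$ with $d$ as a minor. This would give $d\in I$, which is false. So $c+o\in\mathcal H$.

Let $W'$ be the set of $w\in W(c,|c|+|x|)$ such that $c+o\not\preceq w$ for all $o\in O$. By Observation \ref{obs:W}, the set $V=\{z:\exists w\in W'\ z\preceq w\}$ is a test.

A connected graph outside $I$ can have a model in $c+y$ only inside $c$. Hence $c+o\not\leq_m c+y$ for all $o\in O$, and $c+y\in W'$. Since $x\leq_i c+y$, we get $x\in V$.

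Every connected graph outside $I$ has an induced subgraph in $O$. So every member of $W'$ has the form $c+y'$ with all components of $y'$ in $I$. If $x'\in V$, then $u+a\leq_m c+y'$ for some such $y'$. No component of $u+a$ lies in $I$, so $u+a\leq_m c$. This is impossible, because $|u|+|a|\geq|u|+2>|c|$.
\end{proof}

\begin{thm}\label{thm:coded}
In every intermediate order, the class $\G$ is coded.
\end{thm}

\begin{proof}
Let $Y\subseteq\G$ be finite and put $p=\sum Y$. The set $Y'=\{z:z\preceq p\}$ is finite and contains $Y$. Choose tests $V_1,\dots,V_s$ which separate all pairs from $Y'$ covered by Lemma \ref{lem:tests}, and choose distinct $h_1,\dots,h_s\in\mathcal H$. The sets $Z_1,Z_2,Z_3$ of all these tests can be stored in three finite binary relations on $\mathcal H$, with $h_i$ as the index of $V_i$. So by Lemma \ref{lem:anchor}, the relation $\{(z,h_i):z\in V_i\}$ is definable from parameters.

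For $y\in Y$, put $Z(y)=\{h_i:y\in V_i\}$. From $Z(y)$, $p$ and these parameters we can define the set of members of $Y'$ which lie in exactly the same tests $V_i$ as $y$. Any two distinct members of this set differ by one isolated vertex. So it is a chain with at most two elements, and $y$ is its least or its greatest element. Now apply Lemma \ref{lem:transfer}, with $X$ any finite subset of $\mathcal H$ which contains $h_1,\dots,h_s$ and has at least $|Y|$ elements.
\end{proof}

\section{Defining Arithmetical Predicates in Graph Orders}
\label{sec:orders}

By Theorems \ref{thm:criterion} and \ref{thm:coded}, an arithmetical intermediate order, with or without finitely many constants, has the m.d.p.\ as soon as it is rigid. We prove rigidity for two intervals of orders.

\subsection{Orders between Subgraph and Minor}

\begin{lem}\label{lem:upper}
If $\preceq$ is a partial order with ${\leq_s}\subseteq{\preceq}\subseteq{\leq_m}$, then $(\G,\preceq)$ is rigid.
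\end{lem}

\begin{proof}
Let $f$ be an automorphism. The graphs $\emptyset_g\prec N_1\prec N_2$ lie below all others, so they are fixed. The minimal elements among the remaining graphs are $K_2$ and $N_3$. Infinitely many graphs fail to lie above $K_2$, but only finitely many fail to lie above $N_3$. So $f$ fixes $K_2$. It therefore fixes each member of the chain $\{N_k:k\geq0\}$ of graphs not above $K_2$.

Since $N_k\preceq x$ if and only if $k\leq|x|$, the map $f$ preserves $|x|$. On graphs with $n$ vertices, $\preceq$ agrees with $\leq_s$, and $\|x\|$ is the height of $x$ among these graphs. So $f$ preserves $\|x\|$. As in \cite[Section 4.7]{Thin}, a contraction lowers both the number of vertices and the number of edges, and hence
\[ x\leq_s y\iff\exists z\ \big(x\preceq z\preceq y\ \wedge\ \|x\|=\|z\|\ \wedge\ |z|=|y|\big). \]
Thus $f$ is an automorphism of $(\G,\leq_s)$. By Theorem \ref{thm:sub}, it is the identity.
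\end{proof}

\subsection{Orders between Induced Subgraph and Induced Minor}

In this subsection $\preceq$ is a partial order with ${\leq_i}\subseteq{\preceq}\subseteq{\leq_{im}}$, and $f$ is an automorphism of $(\G,\preceq)$. For $\leq_i$ itself, the automorphisms were determined by Wires \cite{Wires}.

A proper induced minor has fewer vertices. So the height of $x$ is $|x|$, and $f$ preserves $|x|$. If $h$ is a disjoint union of paths, then $h\leq_{im}x$ implies $h\leq_i x$: inside the model of each path, take a shortest path between the two end branch sets. So for such $h$ we have $h\preceq x\iff h\leq_i x$.

\begin{lem}\label{lem:small}
If $f(P_3)=P_3$ or $K_3\preceq C_4$, then $f$ fixes all graphs with at most three vertices.
\end{lem}

\begin{proof}
Write $\bar P_3=K_2+N_1$. Among the graphs with three vertices, only $K_3$ and $N_3$ have a unique lower cover. So $f$ preserves $\{K_3,N_3\}$ and $\{P_3,\bar P_3\}$, and it suffices to show that it fixes $K_3$ and $P_3$. The lower covers of the graphs with four vertices are listed below, except that $K_3$ is added to the list for $C_4$ when $K_3\preceq C_4$. The paw is a triangle with one leaf attached.
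\[
\begin{array}{l|l@{\qquad}l|l@{\qquad}l|l}
K_4 & K_3 & N_4 & N_3 & C_4 & P_3\\
K_4-e & K_3,P_3 & K_2+N_2 & N_3,\bar P_3 & 2K_2 & \bar P_3\\
K_3+N_1 & K_3,\bar P_3 & K_{1,3} & N_3,P_3 & P_4 & P_3,\bar P_3\\
\text{paw} & K_3,P_3,\bar P_3 & P_3+N_1 & N_3,P_3,\bar P_3 & &
\end{array}
\]
Suppose $K_3\preceq C_4$. Then $K_3$ has five upper covers and $N_3$ has four, so both are fixed. Two graphs have $\{K_3,P_3\}$ as their set of lower covers, and only one has $\{K_3,\bar P_3\}$. So $P_3$ is fixed.

Suppose instead that $K_3\not\preceq C_4$, that $f(P_3)=P_3$, and that $f$ exchanges $K_3$ and $N_3$. The induced minors of $C_4+N_1$ with four vertices are $C_4$, $P_3+N_1$ and $K_3+N_1$. By the table, $f$ sends them to $C_4$, the paw and $K_2+N_2$. So every four-vertex induced subgraph of $y=f(C_4+N_1)$ is one of the latter three graphs. Also $C_4\leq_{im}y$, so $y$ is not chordal: it is $C_5$ or has an induced $C_4$. But $C_5$ has an induced $P_4$. If $y$ is $C_4$ with a further vertex, then $y$ has an induced $P_3+N_1$, $P_4$, $K_{1,3}$ or $K_4-e$, according as that vertex has no neighbour, one neighbour or two adjacent ones, two opposite ones, or at least three. Each case is a contradiction.
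\end{proof}

Call a graph \emph{reduced} if it has no isolated vertex. Let $z^-$ be $z$ with its isolated vertices deleted. Note that $z\leq_{im}w$ implies $z^-\leq_{im}w^-$.

\begin{lem}\label{lem:isolated}
Suppose $f$ fixes all graphs with at most three vertices, and let $x$ be reduced.
\begin{enumerate}
\item The graph $f(x)$ is reduced, and $f(x+N_k)=f(x)+N_k$ for all $k$.
\item Let $v$ be a vertex of $x$ adjacent to exactly $n\geq2$ leaves. Then $f(x)$ has a vertex $v'$ adjacent to exactly $n$ leaves such that $f(x-v)=f(x)-v'$.
\end{enumerate}
\end{lem}

\begin{proof}
The graphs $N_k$ form the chain of graphs not above $K_2$, so they are fixed. Hence $f$ preserves the independence number $\alpha$. For $n\geq2$, the star $K_{1,n}$ is the only graph on $n+1$ vertices with $\alpha=n$ and no induced $\bar P_3$, so it is fixed. The graphs $kK_2+N_l$ are those above neither $P_3$ nor $K_3$. They are determined by $\alpha$ and the number of vertices, so they too are fixed.

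(1) Put $y_k=f(x+N_k)$. Then $y_k$ has a vertex cover of size $|y_k|-\alpha(y_k)=|x|-\alpha(x)$, and it has no induced $K_{1,|x|+2}$. So $\|y_k\|$ is bounded independently of $k$. The sequence $y_k^-$ is nondecreasing in $\leq_{im}$, and hence is eventually equal to a reduced graph $\Phi(x)$. The same construction for $f^{-1}$ gives the inverse of $\Phi$. So $\Phi$ is a bijection on reduced graphs.

We show by induction that $|\Phi(x)|\geq|x|$. If $x=kK_2$ with $k\geq0$, then $\Phi(x)=x$. Otherwise (M5) gives a vertex $v$ such that $x-v$ is reduced. Then $\Phi(x-v)\leq_{im}\Phi(x)$, and these graphs are distinct. So $|\Phi(x)|>|\Phi(x-v)|\geq|x|-1$. The same argument applies to $\Phi^{-1}$, and therefore $|\Phi(x)|=|x|$.

For every graph $z$ we have $f(z)^-\leq_{im}\Phi(z^-)$, so $|f(z)^-|\leq|z^-|$. The same inequality for $f^{-1}$ gives equality. Hence $f(z)^-=\Phi(z^-)$, and (1) follows since $|f(z)|=|z|$.

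(2) The graph $x-v$ has exactly $n$ isolated vertices, and by (1) so does $f(x-v)$. The latter arises from the reduced graph $f(x)$ by one vertex deletion or one contraction. A contraction creates at most one isolated vertex. So $f(x-v)=f(x)-v'$ for some $v'$, which is adjacent to exactly $n$ leaves.
\end{proof}

The next proof labels vertices by distinct numbers of leaves. This is a variant of the o-presentations of \cite{JM,Wires}, in which the labels need not be incomparable.

\begin{lem}\label{lem:lower}
If $f$ fixes all graphs with at most three vertices, then $f$ is the identity.
\end{lem}

\begin{proof}
Let $g$ be a graph on the vertices $1,\dots,k$, and let $n_1,\dots,n_k\geq2$ be distinct. Write $g[\bar n]$ for $g$ with $n_i$ new leaves at each vertex $i$.

\underline{Step 1: $f$ fixes every $g[\bar n]$.} We use induction on $k$. By Lemma \ref{lem:isolated}(2), for each $i$ the graph $f(g[\bar n])$ has a vertex adjacent to exactly $n_i$ leaves. These $k$ vertices and their leaves account for all its vertices. So $f(g[\bar n])=g'[\bar n]$ for some $g'$ on $1,\dots,k$.

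By induction and Lemma \ref{lem:isolated}(1), $f$ fixes $g[\bar n]-i$. So by Lemma \ref{lem:isolated}(2), this graph is isomorphic to $g'[\bar n]-i$. An isomorphism preserves numbers of adjacent leaves, so $g-i$ and $g'-i$ are equal as labelled graphs. If $k\neq2$, this gives $g=g'$. If $k=2$, then $g$ is edgeless if and only if $2K_2\preceq g[\bar n]$. Since $f$ fixes $2K_2$, again $g=g'$.

\underline{Step 2: $f$ fixes every graph.} By Lemma \ref{lem:isolated}(1), it suffices to consider a nonempty reduced $x$. The graph $g=\cone(x)$ has minimum degree at least two. Number its vertices $1,\dots,k$, with the new vertex last, and put $n_i=i+1$. Let $z$ be $g$ with $k+1$ leaves at the vertex $k$, and put $y=f(z)$. Then $y$ is reduced. Since $z\leq_i g[\bar n]$, Step 1 gives $y\leq_{im}g[\bar n]$.

By the inner vertices of a reduced graph we mean those of its components. In a model of a reduced graph in some $h[\bar m]$, the branch set of every inner vertex contains a vertex of $h$, provided we choose the inner vertex of each component $K_2$ suitably.

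Let $y$ have $l$ inner vertices. Attaching leaves to them gives $y\leq_i h[\bar m]$ for some $h$ with $|h|=l$. By Step 1, $z\leq_{im}h[\bar m]$, and so $k\leq l$. Now take an induced minor model of $y$ in $g[\bar n]$. It follows that $l=k$, and that the branch set of each inner vertex contains exactly one vertex of $g$. Hence $y$ is $g$ with at most $n_i$ leaves at each vertex $i$.

By Lemma \ref{lem:isolated}(2), some vertex of $y$ is adjacent to $k+1$ leaves. It can only be the vertex $k$. Since $|y|=|z|$, we get $y=z$. Deleting the vertex $k$ and using Lemma \ref{lem:isolated} once more gives $f(x)+N_{k+1}=x+N_{k+1}$. So $f(x)=x$.
\end{proof}

We can now state the main result.

\begin{thm}[Definability in Intermediate Orders]\label{thm:main}
Let $\preceq$ be an arithmetical partial order on $\G$ with ${\leq_i}\subseteq{\preceq}\subseteq{\leq_m}$.
\begin{enumerate}
\item A predicate is definable in $(\G,\preceq)$ if and only if it is arithmetical and invariant under all automorphisms of $(\G,\preceq)$.
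\item If ${\leq_s}\subseteq{\preceq}$, then $(\G,\preceq)$ has the m.d.p.
\item If ${\preceq}\subseteq{\leq_{im}}$, then $(\G,\preceq,P_3)$ has the m.d.p. If in addition $K_3\preceq C_4$, then $(\G,\preceq)$ has the m.d.p.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:coded}, Theorem \ref{thm:criterion} applies to $\preceq$. This gives (1). The structures in (2) and (3) are rigid by Lemmas \ref{lem:upper}, \ref{lem:small} and \ref{lem:lower}, so for them every predicate is invariant.
\end{proof}

\begin{cor}[Maximal Definability Property of Minor Orders]
We have
\[ \Def(\G,\leq_m)=\Def(\G,\leq_{tm})=\Def(\G,\leq_{im})=\Def(\G,\leq_{it}), \]
and this is the set of all arithmetical predicates over graphs. In particular, each of these four orders defines every recursive predicate over graphs, including $sameSize$, $\leq_s$ and $\leq_i$.
\end{cor}

\section{Discussion}

The invariance condition in Theorem \ref{thm:main}(1) cannot be dropped, since complementation is an automorphism of $\leq_i$. Other intermediate orders have less obvious automorphisms. Let $f$ fix $\emptyset_g$, $N_1$ and $N_2$, exchange $K_k$ with $N_{k+1}$ for all $k\geq2$, and send every other graph to its complement. Considering these cases for $x$ shows that $x\leq_i y$ implies $f(x)\leq_m f(y)$. So the order generated by $\leq_i$ and its image under the involution $f$ is intermediate, and $f$ is an automorphism of it. Since $f$ sends the pair $(N_2,K_2)$ to $(N_2,N_3)$, this order cannot express that two graphs have equally many vertices. It is therefore not a capable structure in the sense of \cite{Thin}. It is recursive, and Theorem \ref{thm:main}(1) describes its definable predicates.

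We have not determined the automorphisms of orders outside the two intervals of Section \ref{sec:orders}. In particular, we do not know whether every intermediate order becomes rigid after naming finitely many graphs. If so, Theorem \ref{thm:criterion} would give the m.d.p.\ with constants for all arithmetical intermediate orders.

Theorem \ref{thm:coded} assumes nothing about the complexity of the order. So every intermediate order, arithmetical or not, interprets arithmetic and has an undecidable theory. The immersion and homomorphism orders are not intermediate, and our results do not apply to them.

Finally, we have made no attempt to limit quantifier alternation. In the subword order over at least three letters, existential formulae with constants define exactly the recursively enumerable relations \cite{BGTZ}. It would be interesting to know whether the same holds for the minor order.

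\begin{thebibliography}{99}

\bibitem{BGTZ}
P.~Baumann, M.~Ganardi, R.~S. Thinniyam, and G.~Zetzsche.
\newblock Existential definability over the subword ordering.
\newblock arXiv:2210.15642.

\bibitem{Diestel}
R.~Diestel.
\newblock {\em Graph Theory}.
\newblock Springer, 2005.

\bibitem{JM}
J.~Je\v{z}ek and R.~McKenzie.
\newblock Definability in substructure orderings, II: finite ordered sets.
\newblock {\em Order}, 27(2):115--145, 2010.

\bibitem{KS}
O.~V. Kudinov and V.~L. Selivanov.
\newblock A Gandy theorem for abstract structures and applications to first-order definability.
\newblock In {\em Computability in Europe}, pages 290--299. Springer, 2009.

\bibitem{KSY}
O.~V. Kudinov, V.~L. Selivanov, and L.~V. Yartseva.
\newblock Definability in the subword order.
\newblock In {\em Programs, Proofs, Processes}, pages 246--255. Springer, 2010.

\bibitem{KunosII}
\'A.~Kunos.
\newblock Definability in the embeddability ordering of finite directed graphs, II.
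\newblock arXiv:1806.07871.

\bibitem{KunosSub}
\'A.~Kunos.
\newblock Definability in the substructure ordering of finite directed graphs.
\newblock arXiv:1806.09209.

\bibitem{NSS}
A.~Nies, R.~A. Shore, and T.~A. Slaman.
\newblock Interpretability and definability in the recursively enumerable degrees.
\newblock {\em Proceedings of the London Mathematical Society}, 77(2):241--291, 1998.

\bibitem{RT}
R.~Ramanujam and R.~S. Thinniyam.
\newblock Definability in first order theories of graph orderings.
\newblock In {\em Logical Foundations of Computer Science}, pages 331--348. Springer, 2016.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
\newblock Graph minors. XX. Wagner's conjecture.
\newblock {\em Journal of Combinatorial Theory, Series B}, 92(2):325--357, 2004.

\bibitem{SW}
T.~A. Slaman and W.~H. Woodin.
\newblock Definability in the Turing degrees.
\newblock {\em Illinois Journal of Mathematics}, 30(2):320--334, 1986.

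\bibitem{Thin}
R.~S. Thinniyam.
\newblock Defining recursive predicates in graph orders.
\newblock {\em Logical Methods in Computer Science}, 14(3:21):1--38, 2018. arXiv:1709.03060.

\bibitem{Wires}
A.~Wires.
\newblock Definability in the substructure ordering of simple graphs.
\newblock {\em Annals of Combinatorics}, 20(1):139--176, 2016.

\bibitem{WiresYoung}
A.~Wires.
\newblock Complexity in Young's lattice.
\newblock arXiv:1907.13360.

\end{thebibliography}

\end{document}
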